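\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\title{No Polynomial Kernel for Claw-Free Edge Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}[1]{\ensuremath{{\mathcal O}\left(#1\right)}}
\newcommand{\hadd}{\textsc{$H$-free Edge Addition}}
\newcommand{\clawadd}{\textsc{Claw-free Edge Addition}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\newcommand{\WK}{\ensuremath{\mathsf{WK}[1]}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\maketitle

\begin{abstract}
In \hadd, also called \textsc{$H$-free Completion}, we are given a graph $G$ and an integer $k$, and we must decide whether at most $k$ new edges suffice to destroy all induced copies of a fixed graph $H$. Cao, Rai, Sandeep and Ye [ESA 2018] conjectured that the deletion, addition and editing problems all have polynomial kernels when $H$ is the paw or the claw. Eiben, Lochet and Saurabh [IPEC 2020] confirmed this for the paw and asked about the claw.

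We show that the conjecture fails for the claw: \clawadd\ has no polynomial kernel unless \collapse. This holds even on chordal graphs that become claw-free after the removal of one vertex, and for every target class between the claw-free chordal graphs and the claw-free graphs. The problem is in fact \WK-complete, so it is also unlikely to have a polynomial Turing kernel. The lower bound extends to all larger stars and to all six chordal five-vertex graphs that contain an induced claw.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\C$ be a class of graphs. The problems $\C$-\textsc{Edge Deletion}, $\C$-\textsc{Edge Addition} and $\C$-\textsc{Edge Editing} ask whether a given graph can be turned into a member of $\C$ by at most $k$ edge deletions, additions, or changes of either kind. The basic case is the class of \emph{$H$-free} graphs, those with no induced copy of a fixed graph $H$. Here all three problems are fixed-parameter tractable by a simple branching algorithm~\cite{Cai96}, and the $\mathsf{NP}$-complete cases have been classified~\cite{AravindSS17}.

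It is much harder to tell which of these problems have a \emph{polynomial kernel}, that is, can be reduced in polynomial time to an equivalent instance of size $k^{\bigO{1}}$. Kratsch and Wahlstr\"om~\cite{KratschW13} found the first graph $H$ for which this is impossible unless \collapse. Guillemot et al.~\cite{GuillemotHPP13} and Cai and Cai~\cite{CaiCai15} extended this to long paths, cycles and almost all $3$-connected graphs. Marx and Sandeep~\cite{MarxS22} conjectured that only trivial cases have polynomial kernels once $H$ has five or more vertices, and reduced the conjecture to a finite list of small graphs. Bel Houari-Durand, Eiben and Wahlstr\"om~\cite{Prison25} later found an exception on this list for the deletion problem.

On four vertices, the picture has been mostly positive (see Table~\ref{tab:four}). Up to complementation, the only known negative case was $C_4$. Cao et al.~\cite{CaoRSY18} gave a kernel for diamond-free editing. They conjectured that the two remaining graphs, the paw and the claw $K_{1,3}$, also admit polynomial kernels for all three problems. Eiben, Lochet and Saurabh~\cite{EibenLS20} proved this for the paw (see also~\cite{YuanKC21}). They closed their paper with the three problems for the claw, and suggested the structure theory of claw-free graphs as a route. The same problems are recorded as unsolved in the survey~\cite{CrespelleDFG23}. The partial results pointed towards kernels: there are polynomial kernels for deletion to \{claw, diamond\}-free graphs~\cite{CyganPPLW17} and to line graphs~\cite{EibenL20}.

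In this paper we settle the addition problem for the claw, and the answer is negative (Theorem~\ref{thm:main}). \clawadd\ has no polynomial kernel unless \collapse, and it is complete for the class \WK\ of Hermelin et al.~\cite{HermelinKSWW15}. By complementation, the same holds for \textsc{$(K_3+K_1)$-free Edge Deletion}. The proof also covers edge addition to quasi-line graphs, to claw-free perfect graphs and to claw-free chordal graphs. The last case contrasts with the polynomial kernels for edge addition to chordal graphs~\cite{KaplanST99}, interval graphs~\cite{ShengBX26} and proper interval graphs~\cite{BessyP13}, the last of these being exactly the claw-free interval graphs. We also obtain the lower bound for six graphs on five vertices (Theorem~\ref{thm:five}). Our proof does not settle the deletion and editing problems for the claw.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
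\hline
$H$ & deletion & addition & editing \\
\hline
$K_4$ & yes & trivial & yes \\
$P_4$ & yes~\cite{GuillemotHPP13} & yes~\cite{GuillemotHPP13} & yes~\cite{GuillemotHPP13} \\
diamond & yes~\cite{SandeepS15} & trivial & yes~\cite{CaoRSY18} \\
paw & yes~\cite{EibenLS20} & yes~\cite{EibenLS20} & yes~\cite{EibenLS20} \\
\hline
claw & not treated here & \textbf{no} [this paper] & not treated here \\
\hline
$C_4$ & no~\cite{GuillemotHPP13,CaiCai15} & no~\cite{GuillemotHPP13,CaiCai15} & no~\cite{GuillemotHPP13,CaiCai15} \\
\hline
\end{tabular}
\caption{Polynomial kernels for graphs $H$ on four vertices. The entries ``no'' hold unless \collapse. Complementing $H$ exchanges the first two columns.}\label{tab:four}
\end{table}

\subsection{Brief Overview of the Reduction}

Our instance consists of two claw-free graphs joined by one edge. The first, the \emph{rail}, is essentially the cube of a path. The second, the \emph{tree}, is a tree-like arrangement of paths and cliques. The rail has size polynomial in the parameter, but the tree may be much larger. Vertices have weights, which we later simulate by cliques.

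Suppose that a tree vertex has a neighbor in the middle of the rail. Claw-freeness forces it to have two nonadjacent neighbors there, and then all its tree neighbors must be attached to the rail as well, only a few steps further along. In this way the tree is pulled onto the rail. A branch escapes only by reaching the far end of the rail, where everything below it can hang off without creating a claw.

We use the weights to control which branches escape. Heavy tree vertices can afford to be attached only at certain \emph{stations}. Between consecutive stations there is a \emph{gate}, an expensive nonedge whose addition shortens the trip by one step. The budget pays for $\kappa$ gates. We space the heavy vertices of a branch so that it escapes exactly when one prescribed gate has been added. If the branch is stuck, all its children are pulled onto the rail and tested in turn. Thus the tree checks whether the chosen gates hit every set of a large family, while a solution only has to touch a small part of it.

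The idea of letting a cheap solution explore a small part of a large tree goes back to Kratsch and Wahlstr\"om~\cite{KratschW13}, and it is also the basis of~\cite{GuillemotHPP13,CaiCai15}. The closest earlier proof is the one for prison-free completion~\cite{Prison25}. There, too, the explored part merges into a single piece whose cost is a lower-order term. Those proofs branch by means of constant-size gadgets that force one of two modifications. We use no such gadget: the branching comes from the way a path lines up with the rail. Our solutions are built from the linear interval graphs of the structure theory of claw-free graphs~\cite{ChudnovskyS05}, but we do not need the structure theorem.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. The claw with center $c$ and leaves $x,y,z$ is denoted by $(c;x,y,z)$. A graph is \emph{chordal} if it has no induced cycle of length at least four. A \emph{completion} of $G$ is a supergraph of $G$ on the same vertex set.

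\smallskip
\noindent\emph{Kernelization lower bounds:} We refer to~\cite{CyganFKLMPPS15} for background. A \emph{polynomial compression} of a parameterized problem maps an instance $(I,k)$, in polynomial time, to an equivalent instance of size $k^{\bigO{1}}$ of some fixed language. Every polynomial kernel is a polynomial compression. A \emph{polynomial parameter transformation} (PPT) is a polynomial-time many-one reduction whose output parameter is bounded by a polynomial in the input parameter. If there is a PPT from $\Pi$ to $\Pi'$ and $\Pi'$ has a polynomial compression, then so does $\Pi$. The class \WK\ is closed under PPTs. Its complete problems are conjectured to have no polynomial Turing kernels~\cite{HermelinKSWW15}.

We start from \textsc{Clique}, which asks whether an $n$-vertex graph has a clique on $q$ vertices, with the parameter $q\log n$.

\begin{theorem}[\cite{HermelinKSWW15}]\label{thm:clique}
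\textsc{Clique} parameterized by $q\log n$ is \WK-complete, and it has no polynomial compression unless \collapse. For every fixed $d$, the class \WK\ contains the problem of deciding whether a $d$-CNF formula has a satisfying assignment with at most $k$ true variables, parameterized by $k$.
\end{theorem}

The statement about compressions also follows directly from~\cite{BodlaenderJK14}, since disjoint union is a cross-composition for this parameter.

We need one elementary fact about graphs defined on a line.

\begin{lemma}\label{lem:linear}
Let $\mathcal I$ be a family of real intervals. Give each vertex of a finite set a real position, and join two distinct vertices if some interval of $\mathcal I$ contains both positions. The resulting graph is claw-free and chordal, and the neighborhood of any vertex of largest position is a clique.
\end{lemma}

\begin{proof}
Consider the neighbors of a vertex $v$ whose position is at most that of $v$. An interval that contains $v$ and the leftmost of them contains all of them, so they form a clique. The same holds on the right. Hence no vertex is the center of a claw, and a vertex of largest position has a clique as its neighborhood. The latter is true in every induced subgraph, so the graph is chordal.
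\end{proof}

\section{Two Auxiliary Reductions}\label{sec:aux}

A \emph{weighted graph} has a positive integer $w(v)$ on each vertex $v$. The \emph{cost} of a completion is the sum of $w(u)w(v)$ over all added edges $uv$. The \emph{blow-up} of a weighted graph replaces each vertex $v$ by a clique $B_v$ of size $w(v)$, and each edge $uv$ by all edges between $B_u$ and $B_v$. Two vertices of $B_v$ have the same closed neighborhood, so an induced claw or an induced cycle of length at least four contains at most one of them. Hence blowing up preserves both claw-freeness and chordality. The following way of removing weights is standard.

\begin{lemma}\label{lem:weights}
Let $G$ be a weighted graph with blow-up $B$.
\begin{enumerate}
\item[(a)] If $G$ has a claw-free chordal completion of cost at most $k$, then $B$ has a claw-free chordal completion with at most $k$ added edges.
\item[(b)] For any graph $H$, if $B$ has an $H$-free completion with at most $k$ added edges, then $G$ has an $H$-free completion of cost at most $k$.
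\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the blow-up of the completion. For (b), choose one vertex from each $B_v$, uniformly and independently. In the completion of $B$, the chosen vertices induce an $H$-free completion of $G$. An added edge between $B_u$ and $B_v$ has both ends chosen with probability $1/(w(u)w(v))$, and it then contributes $w(u)w(v)$ to the cost. The expected cost is therefore at most $k$.
\end{proof}

Next we turn \textsc{Clique} into a hitting set problem whose solutions can be verified by inspecting few sets. Let $\F$ be a family of subsets of $[m]$. A \emph{prefix} is a set of the form $F\cap\{1,\dots,i\}$ with $F\in\F$ and $0\le i\le m$. In particular, $\emptyset$ and all members of $\F$ are prefixes. The proof below uses the usual encoding of a vertex by its bits (see~\cite{HermelinKSWW15}).

\begin{lemma}\label{lem:hitting}
Given an $n$-vertex graph $\Gamma$ and an integer $q$ with $2\le q\le n$, we can compute in polynomial time a nonempty family $\F$ of subsets of $[m]$, where $m=2q\lceil\log_2 n\rceil$, such that the following hold for $\kappa=m/2$.
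\begin{enumerate}
\item[(a)] $\Gamma$ has a clique on $q$ vertices if and only if some set $O\subseteq[m]$ with $|O|\le\kappa$ intersects every member of $\F$.
\item[(b)] Every such set $O$ is disjoint from at most $m^2$ prefixes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\lceil\log_2 n\rceil$. After adding isolated vertices, we may assume that $V(\Gamma)=\{0,1\}^b$. Identify $[m]$ with $[q]\times[b]\times\{0,1\}$ in lexicographic order. The family $\F$ contains the $\kappa$ disjoint \emph{pairs} $\{(i,\beta,0),(i,\beta,1)\}$. For all $1\le i<j\le q$ and all vertices $x,y$ that are equal or nonadjacent, it also contains the set
\[
F_{i,j,x,y}=\{(i,\beta,x_\beta):\beta\in[b]\}\cup\{(j,\beta,y_\beta):\beta\in[b]\}.
\]
A set $O$ of size at most $\kappa$ intersects all pairs if and only if it omits exactly one element of each. Such sets correspond bijectively to sequences $x^1,\dots,x^q$ of vertices, the omitted elements being $(i,\beta,x^i_\beta)$. The set $O$ is disjoint from $F_{i,j,x,y}$ exactly when $x^i=x$ and $x^j=y$. So $O$ intersects every member of $\F$ if and only if $x^1,\dots,x^q$ are distinct and pairwise adjacent. This proves (a).

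For (b), each pair has at most one nonempty prefix disjoint from $O$. A nonempty prefix of a set $F_{i,j,x,y}$ that is disjoint from $O$ is determined by $i$, $j$ and its size, which is at most $2b$. Including the empty prefix, the total is at most $1+qb+q(q-1)b\le m^2$.
\end{proof}

\section{The Construction}\label{sec:construction}

From now on, $m$, $\kappa$ and $\F$ are as in Lemma~\ref{lem:hitting}. Set
\[
p=1+m^4(m+6),\qquad W=100p,\qquad k=(\kappa+1)W^8-1.
\]
Note that $k<W^9$. We build a weighted graph $G$. Each vertex has one of six types, the type determines its \emph{rank}, and a vertex of rank $\rho$ has weight $W^\rho$.
\begin{center}
\begin{tabular}{l|cccccc}
type & light & heavy & switch & station & thick & frozen\\
\hline
rank & 0 & 2 & 4 & 5 & 7 & 9
\end{tabular}
\end{center}

\paragraph{The rail.} For $g\in[m]$ define
\[
\mu_g=m+6-g,\qquad a_1=7,\qquad a_{g+1}=a_g+4\mu_g+3,\qquad c_g=a_g+18.
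\]
Thus $\mu_1>\dots>\mu_m=6$ and $a_{g+1}\ge a_g+27$. Let $N=a_{m+1}+3$. The \emph{rail vertices} are $r_1,\dots,r_N$, with the following types.
\begin{itemize}
\item The vertices $r_1,\dots,r_6$ are frozen.
\item For $g\in[m+1]$, the vertices $r_i$ with $a_g\le i\le \min\{a_g+7,N\}$ are station vertices.
\item For $g\in[m]$, the vertices $r_{c_g}$ and $r_{c_g+4}$ are switches. We call this pair \emph{gate $g$}.
\item All other rail vertices are thick.
\end{itemize}
For $O\subseteq[m]$, define a function on the positive integers by
\[
\varphi_O(i)=\begin{cases}
i+5 & \text{if } i\in\{a_g+8,\;a_g+13\} \text{ for some } g\in[m],\\
i+5 & \text{if } i=c_g \text{ for some } g\in O,\\
i+4 & \text{otherwise.}
\end{cases}
\]
This function is nondecreasing. Let $R_O$ be the graph on the rail vertices in which $r_i$ and $r_j$, for $i<j$, are adjacent if and only if $j<\varphi_O(i)$. In $R_O$, two vertices are always adjacent if their indices differ by at most $3$, and never if they differ by at least $5$. The graph $R_O$ arises from $R_\emptyset$ by adding gate $g$ as an edge for each $g\in O$. It is also the graph of Lemma~\ref{lem:linear} for the intervals $[i,\varphi_O(i)]$, $i=1,2,\dots$, with $r_i$ at position $i+\frac12$.

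In $G$, the rail vertices induce $R_\emptyset$.

The next lemma describes a trip from one station to the next. The values $a_g+8$ and $a_g+13$ in the definition of $\varphi_O$ serve to cancel a small head start. We write $[g\in O]$ for $1$ if $g\in O$ and for $0$ otherwise.

\begin{lemma}\label{lem:orbit}
Let $g\in[m]$, $x\in\{a_g,a_g+2\}$ and $s\in\{0,1,2\}$. Then the $(\mu_g+s)$-th iterate of $\varphi_O$ satisfies
\[
\varphi_O^{\,\mu_g+s}(x)=a_{g+1}-1+4s+[g\in O].
\]
\end{lemma}

\begin{proof}
Measured from $a_g$, the first four iterates are $4,8,13,18$ for $x=a_g$, and $6,10,14,18$ for $x=a_g+2$. In both cases the fifth iterate is $a_g+22+[g\in O]$. From there on, $\varphi_O$ adds exactly $4$ as long as its argument is less than $a_{g+1}+8$. So $\varphi_O^{\,t}(x)=a_g+4t+2+[g\in O]$ for $5\le t\le\mu_g+2$. Now use $a_{g+1}=a_g+4\mu_g+3$.
\end{proof}

\paragraph{The tree.} The \emph{parent} of a nonempty prefix $X$ is the prefix $X^-=X\setminus\{\max X\}$, and $X$ is a \emph{child} of $X^-$. Put $\tp(X)=\max X$ for $X\ne\emptyset$, and $\tp(\emptyset)=1$. We create the following \emph{tree vertices} and edges.
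\begin{itemize}
\item There is a light vertex $e_\emptyset$, the \emph{root}.
\item For each nonempty prefix $X$ there is a path $P_X$. Let $i=\tp(X^-)$ and $j=\tp(X)$, so that $i\le j$. The path is a concatenation of \emph{segments} numbered $i,i+1,\dots,m$. Segment $j$ has $\mu_j$ vertices, and each segment $g\ne j$ has $\mu_g+1$ vertices. The last vertex of each segment is heavy, and all other vertices are light. The last vertex of $P_X$ is called $e_X$.
\item For each $X\in\F$ there is a frozen vertex $z_X$.
\item For each prefix $X$ there is a clique $K_X$. It consists of $e_X$, the first vertices of the paths $P_Y$ for all children $Y$ of $X$, and $z_X$ if $X\in\F$.
\end{itemize}
Finally, we add the edge $e_\emptyset r_{a_1}$. It is the only edge of $G$ between the tree and the rail.

\begin{lemma}\label{lem:shape}
The blow-up $B$ of $G$ can be computed in time polynomial in $m+|\F|$. It is chordal, and it becomes claw-free after the removal of one vertex.
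\end{lemma}

\begin{proof}
There are at most $1+m|\F|$ prefixes, and $N$, the lengths of the paths and all weights are polynomial in $m$. The tree vertices induce a graph in which every block is a clique and every vertex lies in at most two blocks. This graph is chordal and claw-free, and so is $R_\emptyset$ by Lemma~\ref{lem:linear}. The two are joined by a bridge at the root, which has weight $1$.
\end{proof}

\section{Bounding the Cost of a Completion}\label{sec:yes}

We first show that a hitting set yields a cheap completion. The slack in the following bound is used in Section~\ref{sec:five}.

\begin{lemma}\label{lem:yes}
Suppose that $O\subseteq[m]$ intersects every member of $\F$ and $|O|\le\kappa$. Then $G$ has a claw-free chordal completion whose added edges are the gates $g\in O$ and further edges of total cost less than $W^8/4$. In particular, its cost is at most $k$.
\end{lemma}

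\begin{proof}
Write $\varphi=\varphi_O$, and call a prefix \emph{live} if it is disjoint from $O$. The parent of a live prefix is live, and no member of $\F$ is live. Let $M$ consist of the root and the vertices of all paths $P_X$ such that $X^-$ is live. By Lemma~\ref{lem:hitting}(b) there are at most $m^3$ such paths. Each has at most $m(m+6)$ vertices, so $|M|\le p$.

\smallskip
\noindent\emph{Positions.} Put $r_i$ at position $i+\frac12$. For $g\in[m+1]$ let $\sigma_g=a_g+4=\varphi(a_g)$. Lemma~\ref{lem:orbit} gives, for $g\in[m]$,
\begin{equation}\label{eq:trip}
\varphi^{\mu_g+1}(\sigma_g)\ge\sigma_{g+1},\qquad\text{and}\qquad \varphi^{\mu_g}(\sigma_g)=\sigma_{g+1}\ \text{ if } g\in O.
\end{equation}
We give the vertices of $M$ integer positions, treating the prefixes in order of size. We maintain that $e_X$ is at $\sigma_{\tp(X)}$ whenever $X$ is live. The root is put at $\sigma_1$.

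Let $X$ have a live parent, and let $i=\tp(X^-)$ and $j=\tp(X)$. Note that $X$ is live if and only if $j\notin O$. We walk along $P_X$, regarding $e_{X^-}$, which is at $\sigma_i$, as the predecessor of its first vertex. A vertex of segment $g$ is placed as follows.
\begin{itemize}
\item If $g<j$ or $j\in O$, and its predecessor is at $x$, then it is put at $\min\{\varphi(x),\sigma_{g+1}\}$.
\item If $g\ge j$ and $j\notin O$, then it is put at $\sigma_j$.
\end{itemize}
In the first case, segment $g$ has $\mu_g+1$ vertices, or it has $\mu_g$ vertices and $g\in O$. By~\eqref{eq:trip} and induction on $g$, the predecessor of this segment is at $\sigma_g$ and its last vertex is at $\sigma_{g+1}$. The placement therefore has the following properties.
\begin{enumerate}
\item[(i)] If the predecessor of a vertex is at $x$, then the vertex lies in $[x,\varphi(x)]$.
\item[(ii)] Every heavy vertex of $M$ is at one of $\sigma_1,\dots,\sigma_{m+1}$.
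\item[(iii)] If $X$ is live, then $e_X$ is at $\sigma_j$. Otherwise $e_X$ is at $\sigma_{m+1}=N+1$, the largest position used.
\end{enumerate}

\smallskip
\noindent\emph{The completion.} Let $L$ be the graph that Lemma~\ref{lem:linear} defines on the rail vertices and $M$, with these positions and the intervals $[i,\varphi(i)]$. We check that $L$ contains every edge of $G$ between its vertices. On the rail, $L$ induces $R_O$. The root and $r_{a_1}$ both lie in $[a_1,\varphi(a_1)]$. Edges of the paths are present by~(i). If $X$ is live, then $X\notin\F$. So $K_X\subseteq M$, and by (i) all of $K_X$ lies in $[x,\varphi(x)]$, where $x$ is the position of $e_X$. If $X$ is not live, then $K_X$ has at most one vertex in $M$.

Let $G'$ be the union of $G$ and $L$. Then $L$ is an induced subgraph of $G'$. The only vertices of $L$ with neighbors outside $L$ are vertices $e_X$ such that $X^-$ is live and $X$ is not. For each of them, the neighbors outside $L$ form the clique $K_X\setminus\{e_X\}$. The neighbors inside $L$ also form a clique, by (iii) and Lemma~\ref{lem:linear}. No other vertex of $L$ is the center of a claw, since $L$ is claw-free. A vertex outside $L$ has the same neighborhood as in $G$, and this neighborhood is covered by two cliques. Hence $G'$ is claw-free. It is also chordal, because it arises from $L$ by attaching chordal graphs at single vertices.

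\smallskip
\noindent\emph{The cost.} The edges added between rail vertices are the gates $g\in O$, each of cost $W^8$. The edges added inside $M$ cost at most $p^2W^4$ in total.

It remains to consider edges between $M$ and the rail. The intervals have length at most $5$, so a vertex of $M$ has at most $10$ rail neighbors. Since $\varphi(a_g-1)=a_g+3$ and $\varphi(\sigma_g)=a_g+8$, every interval containing $\sigma_g$ is a subset of $[a_g,a_g+8]$. By (ii), all rail neighbors of a heavy vertex are therefore station vertices. Moreover, all positions in $M$ are at least $\sigma_1>\varphi(6)$, so no vertex of $M$ has a frozen rail neighbor. Thus each edge between $M$ and the rail costs at most $W^7$.

Altogether, the added edges other than the gates cost at most $p^2W^4+10pW^7<W^8/4$.
\end{proof}

\section{Bounding the Progress of Tree Vertices}\label{sec:no}

In this section, $G'$ is an arbitrary claw-free completion of $G$ of cost at most $k$. Adjacency refers to $G'$ unless we say otherwise. Since $k<W^9$,
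\begin{equation}\label{eq:rank}
\rank(u)+\rank(v)\le 8\quad\text{for every added edge } uv.
\end{equation}
Claw-freeness is used only in the next two lemmas, through four claws that we label for later reference.

\begin{lemma}\label{lem:gates}
There is a set $O\subseteq[m]$ with $|O|\le\kappa$ such that the rail vertices induce $R_O$ in $G'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rank}, an edge added between rail vertices joins two switches $r_x$ and $r_y$. Suppose that they belong to different gates, so that $|x-y|\ge23$. The vertices $r_{x-2}$ and $r_{x+3}$ are thick, so they have no new rail neighbors. Hence
\begin{equation}\tag{C1}
(r_x;\;r_{x-2},\,r_{x+3},\,r_y)
\end{equation}
is an induced claw, a contradiction. So every edge added between rail vertices is a gate. Each gate costs $W^8$, and $k<(\kappa+1)W^8$.
\end{proof}

Fix this set $O$ and write $\varphi=\varphi_O$. For a tree vertex $u$, let $\ell(u)$ be the least index $i$ such that $u$ is adjacent to $r_i$, with $\ell(u)=\infty$ if there is none. By~\eqref{eq:rank}, frozen vertices get no new neighbors. Hence $\ell(u)\ge7$ for all $u$, and $\ell(z_X)=\infty$ for all $X\in\F$.

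\begin{lemma}\label{lem:step}
Let $u$ be a tree vertex with $\ell=\ell(u)\le N-5$.
\begin{enumerate}
\item[(a)] The vertex $u$ is adjacent to $r_{\ell+2}$, $r_{\varphi(\ell)}$ and $r_{\ell+5}$.
\item[(b)] Every tree vertex $v$ with $uv\in E(G)$ satisfies $\ell(v)\le\varphi(\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $\ell$, the vertex $u$ is adjacent to neither $r_{\ell-3}$ nor $r_{\ell-1}$. If $u$ were not adjacent to $r_{\ell+2}$, then
\begin{equation}\tag{C2}
(r_\ell;\;u,\,r_{\ell-3},\,r_{\ell+2})
\end{equation}
would be an induced claw. So $u$ is adjacent to $r_{\ell+2}$. Now let $j\in\{\varphi(\ell),\ell+5\}\subseteq\{\ell+4,\ell+5\}$. If $u$ were not adjacent to $r_j$, then
\begin{equation}\tag{C3}
(r_{\ell+2};\;u,\,r_{\ell-1},\,r_j)
\end{equation}
would be an induced claw. This proves (a).

The vertices $r_\ell$ and $r_{\varphi(\ell)}$ are nonadjacent by the definition of $R_O$. If $\ell(v)>\varphi(\ell)$, then
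\begin{equation}\tag{C4}
(u;\;r_\ell,\,r_{\varphi(\ell)},\,v)
\end{equation}
is an induced claw. This proves (b).
\end{proof}

Heavy vertices cannot stop between stations.

\begin{lemma}\label{lem:heavy}
If $u$ is heavy and $\ell(u)<a_{m+1}$, then $a_g\le\ell(u)\le a_g+2$ for some $g\in[m]$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(u)$. The vertex $u$ has no rail neighbor in $G$. By~\eqref{eq:rank}, all its rail neighbors in $G'$ are switches or station vertices. Hence $\ell\le a_m+22\le N-5$, and Lemma~\ref{lem:step}(a) shows that neither $r_{\ell+2}$ nor $r_{\ell+5}$ is thick. If $r_\ell$ were a switch, then $r_{\ell+2}$ would be thick. If $a_g+3\le\ell\le a_g+7$ for some $g\in[m]$, then $r_{\ell+5}$ would be thick. Only the stated values remain.
\end{proof}

It follows that a segment advances by at most one station, and that a short segment cannot pass a gate that has not been added.

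\begin{lemma}\label{lem:segment}
Let $g\in[m]$, and let $u_0u_1\dots u_t$ be a path of tree vertices in $G$ such that $u_t$ is heavy and $\ell(u_0)\le a_g+2$.
\begin{enumerate}
\item[(a)] If $g<m$ and $t\le\mu_g+1$, then $\ell(u_t)\le a_{g+1}+2$.
\item[(b)] If $g\notin O$ and $t\le\mu_g$, then $\ell(u_t)\le a_g+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_s=\varphi^s(a_g+2)$. By Lemma~\ref{lem:orbit}, we have $x_t\le a_{g+1}+4$ in case (a) and $x_t\le a_{g+1}-1$ in case (b). In both cases $x_t<a_{m+1}$, and so $x_s\le x_t-4\le N-5$ for all $s<t$. Since $\varphi$ is nondecreasing, Lemma~\ref{lem:step}(b) gives $\ell(u_s)\le x_s$ for all $s\le t$ by induction. Applying Lemma~\ref{lem:heavy} to $u_t$ now gives both bounds.
\end{proof}

\begin{lemma}\label{lem:no}
The set $O$ intersects every member of $\F$.
\end{lemma}

\begin{proof}
We show by induction on $|X|$ that every prefix $X$ disjoint from $O$ satisfies
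\begin{equation}\label{eq:stuck}
\ell(e_X)\le a_{\tp(X)}+2.
\end{equation}
This holds for $X=\emptyset$, because the root is adjacent to $r_{a_1}$. Let $X$ be nonempty, with $i=\tp(X^-)$ and $j=\tp(X)$. Then $j\notin O$, and $\ell(e_{X^-})\le a_i+2$ by induction.

We follow the path that consists of $e_{X^-}$ and $P_X$. Apply Lemma~\ref{lem:segment}(a) to the segments $g=i,\dots,j-1$ in turn, each together with the vertex preceding it. This shows that the vertex preceding segment $j$ has $\ell$-value at most $a_j+2$. Segment $j$ has $\mu_j$ vertices, and every later segment $g$ has $\mu_g+1\le\mu_j$ vertices. So Lemma~\ref{lem:segment}(b), with $j$ in the role of $g$, applies to each of the segments $j,\dots,m$ in turn. Their last vertices all have $\ell$-value at most $a_j+2$, and the last of them is $e_X$. This proves~\eqref{eq:stuck}.

Suppose that some $X\in\F$ is disjoint from $O$. Then $\ell(e_X)\le a_m+2\le N-5$. As $z_X$ is adjacent to $e_X$ in $G$, Lemma~\ref{lem:step}(b) shows that $\ell(z_X)$ is finite, a contradiction.
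\end{proof}

\section{Main Result}\label{sec:main}

We can now assemble the reduction.

\begin{theorem}\label{thm:main}
Let $\C$ be a class of claw-free graphs that contains all claw-free chordal graphs. Then $\C$-\textsc{Edge Addition} is \WK-hard, and it has no polynomial compression unless \collapse. This holds even on chordal graphs that become claw-free after the removal of one vertex.

In particular, \clawadd\ has no polynomial kernel unless \collapse. Moreover, it is \WK-complete.
\end{theorem}

\begin{proof}
Let $(\Gamma,q)$ be an instance of \textsc{Clique}, where $\Gamma$ has $n$ vertices. We may assume that $2\le q\le n$. Compute $\F$ by Lemma~\ref{lem:hitting}, build $G$ and $k$ as in Section~\ref{sec:construction}, and output $(B,k)$, where $B$ is the blow-up of $G$. By Lemma~\ref{lem:shape}, this takes polynomial time and $B$ has the stated form. Since $k<W^9=\bigO{m^{45}}$ and $m=2q\lceil\log_2n\rceil$, the new parameter is polynomial in $q\log n$.

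Suppose that $\Gamma$ has a clique on $q$ vertices. By Lemmas~\ref{lem:hitting}, \ref{lem:yes} and~\ref{lem:weights}(a), we can make $B$ claw-free and chordal by adding at most $k$ edges. The result belongs to $\C$.

Conversely, suppose that adding at most $k$ edges turns $B$ into a member of $\C$. This graph is claw-free. By Lemma~\ref{lem:weights}(b), $G$ has a claw-free completion of cost at most $k$. By Lemmas~\ref{lem:gates} and~\ref{lem:no}, some set of size at most $\kappa$ intersects every member of $\F$. So $\Gamma$ has a clique on $q$ vertices by Lemma~\ref{lem:hitting}.

We have given a PPT, and both hardness statements follow from Theorem~\ref{thm:clique}.

For membership of \clawadd\ in \WK, take one variable for each nonedge of the input graph, to be true if that pair is added. For each choice of a center and three leaves, the condition that they do not induce a claw is either always true or a clause with at most six literals. The solutions are exactly the satisfying assignments with at most $k$ true variables, so Theorem~\ref{thm:clique} applies.
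\end{proof}

\section{Lower Bounds for Five-Vertex Graphs}\label{sec:five}

A five-vertex graph with an induced claw is obtained by adding one vertex to the claw. It is determined by whether the new vertex sees the center and by the number of leaves it sees. Two of the eight possibilities contain an induced $C_4$. The other six are chordal:
\begin{center}
\begin{tabular}{l|cccc}
number of adjacent leaves & 0 & 1 & 2 & 3\\
\hline
not adjacent to the center & $K_{1,3}+K_1$ & fork & -- & --\\
adjacent to the center & $K_{1,4}$ & cricket & dart & $K_{1,1,3}$
\end{tabular}
\end{center}
To our knowledge, no published result decides the addition problem for any of these six graphs; compare the key cases listed by Marx and Sandeep~\cite{MarxS22}. Three of them follow from Theorem~\ref{thm:main} by attaching new vertices, in the style of~\cite{AravindSS17,MarxS22}. For the other three we return to the construction.

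\begin{theorem}\label{thm:five}
Let $H$ be a chordal graph on five vertices that contains an induced claw, or a star $K_{1,t}$ with $t\ge3$. Then \hadd\ is \WK-hard, and it has no polynomial compression unless \collapse.
\end{theorem}

\begin{proof}
In the first three cases we transform an instance $(J,k)$ and keep the parameter.

\smallskip
\noindent\emph{The graph $K_{1,3}+K_1$.} Starting from \clawadd, add $k+1$ isolated vertices to $J$. A claw-free completion of $J$ leaves the new graph claw-free. Conversely, after at most $k$ additions some new vertex still has no neighbor in $V(J)$. If the completed graph is $(K_{1,3}+K_1)$-free, then $V(J)$ therefore contains no induced claw.

\smallskip
\noindent\emph{The graph $K_{1,1,3}$.} Starting from \clawadd, add one vertex adjacent to all of $V(J)$. No edge can be added at this vertex. A completion of the new graph contains an induced $K_{1,1,3}$ if and only if $V(J)$ contains an induced claw.

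\smallskip
\noindent\emph{Stars.} We reduce the problem for $K_{1,t}$ to the problem for $K_{1,t+1}$, starting at $t=3$. For each $v\in V(J)$, add a clique $Q_v$ of $k+1$ new vertices, all adjacent to $v$. The neighborhood of $v$ gains one clique, and each new vertex has a clique as its neighborhood. So a $K_{1,t}$-free completion of $J$ makes the new graph $K_{1,t+1}$-free. Conversely, after at most $k$ additions, each $Q_v$ contains a vertex whose only neighbor in $V(J)$ is $v$. This vertex extends any induced $K_{1,t}$ in $V(J)$ with center $v$ to an induced $K_{1,t+1}$.

\smallskip
\noindent\emph{The fork and the dart.} We use the instance $(B,k)$ from the proof of Theorem~\ref{thm:main}. A claw-free graph is $H$-free, so \emph{yes}-instances are mapped to \emph{yes}-instances. For the converse, Lemma~\ref{lem:weights}(b) gives an $H$-free completion $G'$ of $G$ of cost at most $k$. It suffices to extend each of the claws (C1)--(C4) to an induced copy of $H$, under the assumption by which that claw was obtained. The following vertices do this.
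\begin{center}
\begin{tabular}{l|cccc}
 & (C1) & (C2) & (C3) & (C4)\\
\hline
fork & $r_{x-5}$ & $r_{\ell-6}$ & $r_{\ell-4}$ & $r_{\ell-3}$\\
dart & $r_{x+1}$ & $r_{\ell-1}$ & $r_{\ell}$ & $r_{\ell+2}$
\end{tabular}
\end{center}
Each vertex in the first row sees exactly one leaf and not the center. Each vertex in the second row sees the center and exactly two leaves. To check this, use the differences of the indices and the following facts. In (C1), the vertices $r_{x-5}$ and $r_{x+1}$ are thick, so they have no new rail neighbors. In (C2)--(C4), we have $\ell\ge7$, and $u$ has no rail neighbor of index less than $\ell$. In (C3), the vertex $r_\ell$ is not adjacent to $r_j$, because $j\ge\varphi(\ell)$. In (C4), the vertex $v$ has no rail neighbor of index at most $\varphi(\ell)$, and $u$ is adjacent to $r_{\ell+2}$ by Lemma~\ref{lem:step}(a). Thus Lemmas~\ref{lem:gates} and~\ref{lem:step} hold for $G'$, and the rest of Section~\ref{sec:no} is unchanged.

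\smallskip
\noindent\emph{The cricket.} A cricket is a claw in which one leaf is replaced by two adjacent copies. Let $G_2$ arise from $G$ by replacing every vertex that is not a switch by two adjacent copies, each with the weight and the neighbors of the original. A switch is its own only copy. We output the blow-up of $G_2$ and the same $k$.

For a \emph{yes}-instance, double the same vertices in the completion of Lemma~\ref{lem:yes}. The result is claw-free and chordal. The cost of the gates is unchanged, and the cost of the other edges grows by a factor of at most $4$. So the total cost is less than $(\kappa+1)W^8$, and Lemma~\ref{lem:weights}(a) applies.

For the converse, Lemma~\ref{lem:weights}(b) gives a cricket-free completion of $G_2$ of cost at most $k$. Call two distinct vertices of $G$ adjacent if some copies of them are adjacent in this completion, and define $\ell(\cdot)$ accordingly. Then~\eqref{eq:rank} holds, so the only edges added between copies of rail vertices join two switches. Taking both copies of $r_{x-2}$ turns (C1) into a cricket, and Lemma~\ref{lem:gates} follows.

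To prove Lemma~\ref{lem:step}, fix a copy $u^*$ of $u$ that is adjacent to a copy of $r_\ell$. In (C2) and (C3), the indices of the two rail leaves differ by $5$ or $6$, so one of these leaves is not a switch. Suppose that $u^*$ is adjacent to no copy of $r_{\ell+2}$. Choose as the center of (C2) a copy of $r_\ell$ adjacent to $u^*$, and take both copies of a rail leaf that is not a switch. This is an induced cricket. So $u^*$ is adjacent to a copy of $r_{\ell+2}$. With that copy as the center of (C3), the same argument shows that $u^*$ is adjacent to a copy of $r_{\varphi(\ell)}$ and to a copy of $r_{\ell+5}$. Finally, suppose that $\ell(v)>\varphi(\ell)$. Then $u^*$, its neighbors among the copies of $r_\ell$ and of $r_{\varphi(\ell)}$ (one of each), and both copies of $v$ induce a cricket.

Lemmas~\ref{lem:heavy}--\ref{lem:no} use only~\eqref{eq:rank} and Lemmas~\ref{lem:gates} and~\ref{lem:step}. They therefore hold as before, and $\Gamma$ has a clique on $q$ vertices.
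\end{proof}

\section{Conclusion}

We have shown that \clawadd\ has no polynomial kernel unless \collapse. Under the standard assumption, this refutes the conjecture of Cao et al.~\cite{CaoRSY18} and answers the question of Eiben, Lochet and Saurabh~\cite{EibenLS20} about edge addition. The hard instances come from two of the simplest kinds of claw-free graphs, a proper interval graph and the line graph of a tree, blown up and joined through one vertex.

The reduction depends on the fact that edges cannot be removed. Deleting the edge between the root and the rail costs only $W^5$ and leaves a claw-free graph, so our instances say nothing about deletion or editing. Deciding whether \textsc{Claw-free Edge Editing} has a polynomial kernel is the natural next step. Since the addition problem is hard, such a kernel would have to make essential use of deletions.

\end{document}
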